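# The Burns–Chinburg formula for arbitrary Dedekind schemes, with extensions to weak ramification and higher dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Köck asked whether the Burns–Chinburg formula for symmetric powers of Galois modules holds for every tame Galois cover of Dedekind schemes. We prove that it does, and we determine the induced term that the formula leaves unspecified. We extend the formula to weakly ramified, possibly wild, covers. For tame covers branched along a strict normal crossings divisor in any dimension, we prove an Adams–Riemann–Roch theorem for projective group ring modules without denominators.

## 1. Introduction

Throughout, $G$ is a finite group of order $n$, and $k,k'$ are positive integers with $kk'\equiv1\pmod n$. Let $Y$ be a connected regular noetherian scheme with function field $E$. Let $F/E$ be a Galois extension with group $G$, and let $f:X\to Y$ be the normalization of $Y$ in $F$.

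Write $K_0(G,X)$ for the Grothendieck ring of $G$-vector bundles on $X$, with its Adams operation $\psi^k$. Write $K_0(\mathcal O_YG)$ for the Grothendieck group of locally projective $\mathcal O_YG$-modules. It carries a symmetric power operation $\sigma^k$ and an Adams operation $\psi^k$, both recalled in §2.

Suppose that $Y$ is a Dedekind scheme. By [K2, Propositions 2.4 and 2.6], the locally free class group is
$$\mathrm{Cl}(\mathcal O_YG)=\ker\bigl(K_0(\mathcal O_YG)\to K_0(EG)\bigr),$$
and $\sigma^k$ restricts to an additive endomorphism of it. If $f$ is tame with different $\mathcal D$, put
$$c(x)=f_*x-\operatorname{rk}(x)[\mathcal O_YG],\qquad \Theta=\sum_{i=0}^{k'-1}[\mathcal D^{-ik}].$$
The main question of [K2] is whether, for all $x\in K_0(G,X)$,
$$\sigma^kc(x)=c(\Theta\,\psi^kx)\quad\text{in }\mathrm{Cl}(\mathcal O_YG)/\operatorname{Ind}_1^G\mathrm{Cl}(\mathcal O_Y).\tag{1}$$

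### Previous results

Formula (1) was known in the following cases.

* It holds for rings of integers of number fields, and for smooth projective curves over finite fields of characteristic prime to $n$. This is due to Burns and Chinburg [BC], combined with Köck's identification of $\sigma^k$ with a Cassou-Noguès–Taylor operation [K1, K2].
* For general $Y$, it holds if $k=1$, or if $G$ is abelian and $f$ is unramified [K2, Theorem A].
* For general $Y$, it holds after applying the Cartan map, inverting $k$ and completing at the augmentation ideal [K2, Theorem B].

Pappas [P] proved higher-dimensional Adams–Riemann–Roch formulas for tame covers of projective schemes over $\mathbb Z$. They concern the Euler characteristic over $\mathbb Z$, and use $\psi^\ell$ for a prime $\ell$ that is inverted in the coefficients.

For wild extensions of number fields, Adams operations were studied by Burns [B]. For abelian $G$ of odd order, Tsang [T] showed that the resolvents of the square root of the inverse different are units at wild, weakly ramified primes. I know of no earlier proof of (1) in general, and of no analogue for general weakly ramified covers.

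### New results

**Theorem A.** *Let $Y$ be any Dedekind scheme and let $f$ be tame. Then (1) holds. More precisely, for all $x\in K_0(G,X)$,*
$$\sigma^kc(x)=c(\Theta\,\psi^kx)+\operatorname{Ind}_1^G\bigl(c(x)^G-c(\Theta\,\psi^kx)^G\bigr)\quad\text{in }\mathrm{Cl}(\mathcal O_YG),$$
*where $(-)^G$ denotes taking invariants.*

Call $f$ *weakly ramified* if its residue extensions are separable and its second ramification groups, in the lower numbering, are trivial. For a closed point $y\in Y$, let $w_y$ be the order of a wild inertia group over $y$, and let $e_yw_y$ be the ramification index. Let $\mathfrak P_y$ be the ideal of the reduced fibre, and put $[y]=[\mathcal O_Y]-[\mathcal O_Y(-y)]$. For a finitely supported family of integers $b=(b_y)$, put
$$\mathfrak A(b)=\prod_y\mathfrak P_y^{\,1-w_y+w_yb_y},\qquad c(b)=[f_*\mathfrak A(b)]-[\mathcal O_YG].$$
These ideals are locally projective over $\mathcal O_YG$ (see §5), so $c(b)\in\mathrm{Cl}(\mathcal O_YG)$ by the normal basis theorem.

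This is the natural limit of the problem for ideals. By [K3, Theorem 1.1], the $a$-th power of the maximal ideal in a Galois extension of local fields is free over the group ring exactly when the extension is weakly ramified and $a\equiv1$ modulo the order of wild inertia.

**Theorem B.** *Let $Y$ be any Dedekind scheme and let $f$ be weakly ramified. Put $b^{(i)}_y=kb_y-ik(e_y-1)$. Then, in $\mathrm{Cl}(\mathcal O_YG)$,*
$$\sigma^kc(b)=\sum_{i=0}^{k'-1}c(b^{(i)})+\operatorname{Ind}_1^G\sum_ym_y[y],\qquad m_y=\sum_{i=0}^{k'-1}\Bigl\lceil\frac{b_y^{(i)}}{e_y}\Bigr\rceil-\Bigl\lceil\frac{b_y}{e_y}\Bigr\rceil .$$

This applies in particular to the square root of the inverse different whenever it exists, by taking $b_y=(1-e_y)/2$.

For $e$ prime to $k$, the semigroup $e\mathbb N+k\mathbb N$ is the disjoint union of the sets $kj+e\mathbb N$ with $0\le j<e$. Its complement $\mathrm{Gap}(e,k)$ in $\mathbb N=\{0,1,\dots\}$ is finite, and
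$$\Delta_{e,k}(t):=\frac{(1-t)(1-t^{ek})}{(1-t^e)(1-t^k)}=1-(1-t)\sum_{j\in \mathrm{Gap}(e,k)}t^j\ \in\ \mathbb Z[t].\tag{2}$$

**Theorem C.** *Let $Y$ be separated, of any dimension. Let $B_1,\dots,B_r$ be the components of a strict normal crossings divisor outside which $f$ is étale. Suppose that $f$ is tame of index $e_j$ at the generic point of $B_j$. For $a\in\mathbb N^r$, let $\mathcal J_a\subset\mathcal O_X$ be the ideal of functions vanishing to order at least $a_j$ along every prime divisor over $B_j$, for all $j$.*

*Then $[\mathcal E]\mapsto[f_*(\mathcal J_a\otimes\mathcal E)]$ defines a homomorphism $f^a_*:K_0(G,X)\to K_0(\mathcal O_YG)$. Writing $\prod_j\Delta_{e_j,k}(t_j)=\sum_ad_at^a$, we have*
$$\psi^k(f_*x)=\sum_ad_a\,f^a_*(\psi^kx)\quad\text{in }K_0(\mathcal O_YG)$$
*for all $x\in K_0(G,X)$. In particular, if $X$ is regular and $\mathcal L_j$ is the ideal of $f^{-1}(B_j)_{\rm red}$, then*
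$$\psi^k(f_*x)=f_*\Bigl(\psi^k(x)\prod_j\Delta_{e_j,k}(\mathcal L_j)\Bigr).$$

We do not address the further question [K2, Remark 3.7] of whether $n$ can be replaced by the exponent of $G$ in the definition of $k'$.

### Method and credits

Lemma 1 is a functorial refinement of the computation of Adams operations on Burnside rings by counting fixed points; compare [GMM]. It handles torsors. A tame cover becomes a torsor over a root stack [Ca, Bor], which reduces tame ramification to a computation on divisors.

For wild ramification we construct an order in which the resolvend is a unit. The use of valuations on $L\otimes L\cong L[W]$ there is inspired by Bondarko [Bon]. Relation (11) adapts the argument of Chase [Ch] used in [K2].

## 2. Adams operations

A *stack* means a noetherian algebraic stack $\mathcal S$ on which every coherent sheaf is a quotient of a vector bundle. Dedekind schemes and separated regular noetherian schemes qualify, since they have ample families of line bundles.

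Let $G$ act trivially on $\mathcal S$. A coherent $\mathcal O_{\mathcal S}G$-module is *locally projective* if it is projective over the group ring on each affine chart. Let $\mathbf K(\mathcal S)$ be the Grothendieck group of these modules. It is a $K_0(\mathcal S)$-module.

Every coherent $\mathcal O_{\mathcal S}G$-module is a quotient of some $\mathcal V\otimes\mathcal O_{\mathcal S}G$ with $\mathcal V$ a vector bundle. By the resolution theorem [Q, §4], modules of local projective dimension at most one therefore have classes in $\mathbf K(\mathcal S)$, additive in exact sequences. In particular, an effective Cartier divisor $\iota:B\to\mathcal S$ gives a map $\iota_*:\mathbf K(B)\to\mathbf K(\mathcal S)$.

Write $S^a$ for symmetric powers. If the $P_j$ are locally projective and $\sum a_j=k$, then $\bigotimes S^{a_j}P_j$ is locally projective [K1, Proposition 1.1]. Indeed, for free modules the stabilizer of a basis monomial has order dividing both $k$ and $n$.

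Introduce symbols $h_a(P)$ of weight $a$, and put
$$H_P(t)=1+\sum_{a\ge1}h_a(P)t^a,\qquad tH_P'(t)/H_P(t)=\sum_{a\ge1}p_a(P)t^a.$$
A homogeneous polynomial of weight $k$ in such symbols can be evaluated in $\mathbf K(\mathcal S)$ by sending $\prod h_{a_j}(P_j)$ to $[\bigotimes S^{a_j}P_j]$. If $P$ is an extension of locally projective modules $P'$ and $P''$, the standard filtration of $S^aP$ shows that substituting $H_{P'}H_{P''}$ for $H_P$ does not change the value.

We define $\psi^k[P]$ as the value of $p_k(P)$. This operation is additive, commutes with pullback, and satisfies $\psi^k(\mathcal L\cdot z)=\mathcal L^k\cdot\psi^kz$ for line bundles $\mathcal L$. As in [K2], $\sigma^k([Q]-[P])$ is the value of the coefficient of $t^k$ in $H_Q/H_P$.

Write $p_k=\sum_\lambda\mu_\lambda\prod_ih_{\lambda_i}$, where $\lambda$ runs over the partitions of $k$. Setting all $h_a=1$ gives $\sum\mu_\lambda=1$. Put $S^\lambda=\bigotimes_iS^{\lambda_i}$ and
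$$\Phi_+=\bigoplus_{\mu_\lambda>0}(S^\lambda)^{\oplus\mu_\lambda},\qquad \Phi_-=\bigoplus_{\mu_\lambda<0}(S^\lambda)^{\oplus|\mu_\lambda|}.$$
Then $\psi^k[P]=[\Phi_+P]-[\Phi_-P]$.

### Cancellation of mixed terms

For a finite family $V=(V_s)_{s\in\Omega}$ of modules over a commutative ring, expand
$$\Phi_\pm\Bigl(\bigoplus_sV_s\Bigr)=\bigoplus_s\Phi_\pm(V_s)\ \oplus\ C_\pm(V),$$
where $C_\pm(V)$ collects the summands involving at least two of the $V_s$.

**Lemma 1.** *Let a finite group $\Gamma$ of order prime to $k$ act on $\Omega$. There is an isomorphism $C_+(V)\cong C_-(V)$, given by a bijection of summands and a reordering of tensor factors that do not depend on $V$. It commutes with the maps induced by any family of semilinear maps $V_s\to V'_{gs}$, for any $g\in\Gamma$.*

*Proof.* Let $Z$ be the $\Gamma$-set of functions $z$ from $\Omega$ to partitions, of total size $k$. The summands of $S^\lambda(\bigoplus V_s)$ are indexed by the $\Gamma$-set $T_\lambda$ of matrices $(m_{is})$ of nonnegative integers with row sums $\lambda_i$.

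Sort each column, dropping zeros and keeping equal entries in their original order. This gives a $\Gamma$-map $T_\lambda\to Z$. It also identifies each summand over $z$ with $\bigotimes_sS^{z(s)}V_s$, compatibly with $\Gamma$.

Let $T_\pm$ be the disjoint unions of the $T_\lambda$ corresponding to $\Phi_\pm$. We need an equivariant bijection between $T_+$ and $T_-$ over the set of those $z$ supported on at least two points. By Burnside's theorem, a finite set with a group action is determined by the numbers of fixed points of all subgroups. So it suffices to show that, for each such $z$ and each subgroup $H$ fixing $z$, the two fibres over $z$ have equally many $H$-fixed points.

Take variables $h_a^O$ for each $H$-orbit $O\subset\Omega$, and encode $z\in Z^H$ by the monomial $\prod_O\prod_ih^O_{z(O)_i}$. The generating polynomial of $T_\lambda^H$ is then $\prod_i\tilde h_{\lambda_i}$, where
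$$\sum_a\tilde h_at^a=\prod_O\Bigl(1+\sum_{a\ge1}h_a^Ot^{a|O|}\Bigr).$$
Taking logarithmic derivatives gives
$$\sum_\lambda\mu_\lambda\prod_i\tilde h_{\lambda_i}=\sum_{|O|\text{ divides }k}|O|\,p^O_{k/|O|}=\sum_{|O|=1}p_k^O,$$
because $|O|$ is prime to $k$. The right side involves only functions $z$ supported at one point. ∎

Let $\mathbb Z\langle\Omega\rangle$ be the permutation module with basis $(\delta_s)_{s\in\Omega}$. Taking all $V_s=\mathbb Z$ gives an isomorphism of $\Gamma$-modules
$$\Phi_+\mathbb Z\langle\Omega\rangle\cong\Phi_-\mathbb Z\langle\Omega\rangle\oplus\mathbb Z\langle\Omega\rangle.\tag{3}$$

**Corollary 2.** *Let $q:\tilde{\mathcal S}\to\mathcal S$ be a $G$-torsor and put $\mathcal P=q_*\mathcal O$. Then $\psi^k(v\cdot[\mathcal P])=\psi^k(v)\cdot[\mathcal P]$ for all $v\in K_0(\mathcal S)$. In particular, $\psi^k[\mathcal O_{\mathcal S}G]=[\mathcal O_{\mathcal S}G]$.*

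*Proof.* For a vector bundle $\mathcal V$, we have $q^*(\mathcal V\otimes\mathcal P)=\bigoplus_{g\in G}q^*\mathcal V$. The group $G\times G$ permutes the summands, the first factor acting by the descent datum and the second through $\mathcal P$. Apply Lemma 1 with $\Gamma=G\times G$ and descend. This gives $\Phi_\pm(\mathcal V\otimes\mathcal P)=(\Phi_\pm\mathcal V\otimes\mathcal P)\oplus C_\pm$ with $C_+\cong C_-$ as $\mathcal O_{\mathcal S}G$-modules. ∎

### Divisors

**Lemma 3.** *Let $\iota:B\to\mathcal S$ be an effective Cartier divisor with ideal $\mathcal I$, and let $\mathcal M$ be locally projective on $B$.*

*(a) We have $\psi^k\iota_*[\mathcal M]=(1+\mathcal I+\dots+\mathcal I^{k-1})\cdot\iota_*\psi^k[\mathcal M]$.*

*(b) If $B$ is a closed point of a Dedekind scheme, then $\sigma^k\iota_*[\mathcal M]=\iota_*\psi^k[\mathcal M]$.*

*Proof.* Choose a locally projective resolution $0\to P\to Q\to\iota_*\mathcal M\to0$, and put $\mathcal M'=P/\mathcal IQ$. Then $Q|_B$ has a filtration with quotients $\mathcal M$ and $\mathcal M'$. Likewise $P|_B$ has one with quotients $\mathcal M'$ and $\mathcal I\otimes\mathcal M$.

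Locally, ignoring $G$, we can write $Q=Q_1\oplus Q_2$ and $P=\mathcal IQ_1\oplus Q_2$. Then $S^aP=\bigoplus_d\mathcal I^dS^dQ_1\otimes S^{a-d}Q_2$. Hence the $j$-th quotient of the $\mathcal I$-adic filtration of $S^aQ/S^aP$ is
$$\mathcal I^j\otimes\Bigl(S^a(Q|_B)\big/S^{a-j}\mathcal M'\cdot S^j(Q|_B)\Bigr),\qquad 0\le j<a.$$
This identification is canonical. So $S^aQ/S^aP$ has a $G$-stable filtration with quotients $\mathcal I^j\otimes S^d\mathcal M\otimes S^{a-d}\mathcal M'$, for $0\le j<d\le a$.

Let $J$ be the ideal generated by the $h_a(Q)-h_a(P)$ in the polynomial ring on the symbols $h_a(Q),h_a(P)$. For $\xi\in J$ of weight $k$, substitute
$$H_Q(t)\mapsto H_{\mathcal M}(t)H_{\mathcal M'}(t),\qquad H_P(t)\mapsto H_{\mathcal M}(\ell t)H_{\mathcal M'}(t),$$
where $\ell$ is a variable. Divide by $1-\ell$ and call the resulting polynomial $\xi^\flat$.

The value of $\xi$ is $\iota_*$ of the value of $\xi^\flat$ at $\ell=\mathcal I|_B$. Indeed, the filtration above proves this when $\xi$ is $h_a(Q)-h_a(P)$ times a monomial, and such elements span.

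For (a), take $\xi=p_k(Q)-p_k(P)$. Then $\xi^\flat=\frac{1-\ell^k}{1-\ell}p_k(\mathcal M)$.

For (b), take $\xi$ to be the coefficient of $t^k$ in $H_Q/H_P$. Here $\mathcal I|_B$ is trivial, and $\bigl(H_{\mathcal M}(t)/H_{\mathcal M}(\ell t)-1\bigr)/(1-\ell)$ specializes at $\ell=1$ to $tH'_{\mathcal M}/H_{\mathcal M}$. ∎

**Lemma 4.** *If $Y$ is Dedekind, then $K_0(Y)$ acts on $\mathrm{Cl}(\mathcal O_YG)$ through the rank, and $\psi^k=k\sigma^k$ on $\mathrm{Cl}(\mathcal O_YG)$.*

*Proof.* The class group is generated by elements $[Q]-[P]$, where $P\subset Q$ are locally free $\mathcal O_YG$-modules of equal rank. Tensoring the torsion sheaf $Q/P$ with a vector bundle of rank $m$ gives $(Q/P)^m$. This proves the first claim.

With $J$ as above, write $H_Q/H_P=1+\sum s_at^a$. Each $s_a$ lies in $J$, so $p_k(Q)-p_k(P)\equiv ks_k\pmod{J^2}$. Since $P$ and $Q$ have isomorphic stalks, the torsion modules $(S^aQ/S^aP)\otimes S^bQ$ and $(S^aQ/S^aP)\otimes S^bP$ are isomorphic. Thus every element of $J^2$ of weight $k$ has value zero. The second claim follows, as both operations are additive. ∎

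## 3. Root stacks and the proof of Theorem C

Let $\iota:B\to\mathcal S$ be an effective Cartier divisor with ideal $\mathcal I$, and let $e$ be prime to $k$. Let $\pi:\mathcal T\to\mathcal S$ be the stack of $e$-th roots of $B$ [Ca].

Over a chart $\operatorname{Spec}A$ with $\mathcal I=(b)$, sheaves on $\mathcal T$ are $\mathbb Z/e$-graded modules over $A[z]/(z^e-b)$, where $\deg z=1$. The functor $\pi_*$ takes the degree zero part. Let $\mathcal N=(z)$ be the tautological ideal, $i:\mathcal B\to\mathcal T$ its divisor, and $\rho:\mathcal B\to B$ the projection. The graded description gives the following facts.

* The map $\pi$ is flat, and $\mathcal N^e=\pi^*\mathcal I$.
* The functor $\pi_*$ is exact, preserves local projectivity, and satisfies the projection formula and $\pi_*\pi^*=\mathrm{id}$.
* A coherent sheaf $\mathcal F$ is a quotient of $\bigoplus_{j=0}^{e-1}\pi^*\pi_*(\mathcal F\otimes\mathcal N^j)\otimes\mathcal N^{-j}$. Hence $\mathcal T$ is a stack in our sense.
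* If $\mathcal V$ is locally projective, then $\mathcal V|_{\mathcal B}=\bigoplus_{j=0}^{e-1}\rho^*\mathcal M_j\otimes\mathcal N^{-j}$, where the modules $\mathcal M_j=\rho_*\bigl((\mathcal V\otimes\mathcal N^j)|_{\mathcal B}\bigr)$ are locally projective on $B$.

With this notation,
$$[\mathcal V]=\pi^*[\pi_*\mathcal V]+\sum_{1\le l\le j<e}i_*[\rho^*\mathcal M_j\otimes\mathcal N^{-l}].\tag{4}$$

To prove (4), let $\mathcal V'$ be the kernel of $\mathcal V\to i_*\bigoplus_{j\ge1}\rho^*\mathcal M_j\otimes\mathcal N^{-j}$. It is locally projective, and $\pi_*\mathcal V'=\pi_*\mathcal V$. Its restriction to $\mathcal B$ is an extension of $\rho^*\mathcal M_0$ by $\bigoplus_{j\ge1}\rho^*\mathcal M_j\otimes\mathcal N^{1-j}$.

After $e-1$ such steps we reach a module $\mathcal V''$ whose restriction to $\mathcal B$ lies in degree zero. The map $\pi^*\pi_*\mathcal V''\to\mathcal V''$ is an isomorphism off $\mathcal B$, hence injective, and it is surjective by Nakayama's lemma. Adding up the successive quotients gives (4). The same proof applies to roots along several disjoint divisors, with one sum for each divisor.

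**Proposition 5.** *Let $\pi:\mathcal T\to\mathcal S$ be obtained by successively taking $e_j$-th roots of effective Cartier divisors $B_j\subset\mathcal S$, with all $e_j$ prime to $k$. Let $\mathcal N_j$ be the tautological ideals. Then, for all $z\in\mathbf K(\mathcal T)$,*
$$\psi^k\pi_*z=\pi_*\Bigl(\prod_j\Delta_{e_j,k}(\mathcal N_j)\cdot\psi^kz\Bigr).$$

*Proof.* By induction and the projection formula, we may assume there is one divisor. By (4), there are two kinds of generators to check.

First let $z=\pi^*z_0$. No gap $j$ is divisible by $e$, so $\pi_*(\mathcal N^j/\mathcal N^{j+1})=0$ for every gap. By (2), the right side is therefore $\psi^kz_0$, as required.

Next let $z=i_*[\rho^*\mathcal M\otimes\mathcal N^{-l}]$ with $0<l<e$. Then $\pi_*z=0$. By Lemma 3(a) and (2),
$$\Delta_{e,k}(\mathcal N)\psi^kz=\pi^*(1+\mathcal I+\dots+\mathcal I^{k-1})\cdot i_*\bigl(\mathcal N^{-lk}\cdot\rho^*\psi^k[\mathcal M]\bigr).$$
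Its direct image vanishes because $e\nmid lk$. ∎

**Proof of Theorem C.** Let $\pi:\mathcal T\to Y$ be the root stack for the pairs $(B_j,e_j)$. Each $e_j$ divides $n$, so it is prime to $k$.

We use Abhyankar's lemma [SGA1, XIII, 5.2]. Let $A$ be a local ring of $Y$, and let $b_j$ be equations for the components $B_j$ through its closed point. The lemma says that the corresponding $e_j$ are invertible in $A$, and that the normalized pullback of the cover to the regular ring $A[(z_j)]/(z_j^{e_j}-b_j)$ is étale. Thus $\mathcal T$ is regular, and its normalization $q:\tilde X\to\mathcal T$ in $F$ is a $G$-torsor. Put $\mathcal P=q_*\mathcal O$.

The algebra $\pi_*\mathcal P$ is finite and normal with generic fibre $F$, so it equals $f_*\mathcal O_X$. This gives a $G$-map $q':\tilde X\to X$. It is an isomorphism over the points of $Y$ of codimension at most one, where a tame cover is étale locally a disjoint union of Kummer covers.

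Sections of a line bundle on the normal stack $\tilde X$ are characterized by their valuations in codimension one. Hence $q'_*q^*\prod_j\mathcal N_j^{a_j}=\mathcal J_a$.

Pullback along $q'$ followed by descent along $q$ gives a map $K_0(G,X)\to K_0(\mathcal T)$, $x\mapsto\tilde x$, commuting with $\psi^k$. For a $G$-bundle $\mathcal E$, the projection formula gives
$$f_*(\mathcal J_a\otimes\mathcal E)=\pi_*\Bigl(\prod_j\mathcal N_j^{a_j}\otimes\tilde{\mathcal E}\otimes\mathcal P\Bigr).$$
The right side is locally projective and exact in $\mathcal E$, so $f_*^a$ is well defined. Now apply Proposition 5 to $z=\tilde x\cdot[\mathcal P]$ and use Corollary 2. ∎

## 4. Weakly ramified resolvends

Let $L/M$ be a Galois extension of complete discretely valued fields, with trivial residue extension. Assume that its group $W$, of order $w$, has ramification groups $W_1=W$ and $W_2=1$. Then $W$ is trivial or an elementary abelian $p$-group, where $p$ is the residue characteristic [S, Ch. IV].

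Let $R=\mathcal O_M$, with maximal ideal $\mathfrak m$ and residue field $\kappa$. Let $\varpi$ be a uniformizer of $L$, with valuation $v(\varpi)=1$. Put $A=\varpi^{1-w}\mathcal O_L$.

By Hilbert's formula, the different has valuation $2w-2$. So $A$ is self-dual for the trace form, and $\operatorname{Tr}(\varpi^j\mathcal O_L)=\mathfrak m^{\lfloor(j+2w-2)/w\rfloor}$. In particular,
$$\operatorname{Tr}A=R,\qquad v(\operatorname{Tr}x)\ge v(x)+w-1.\tag{5}$$

Choose $\beta\in A$ of trace $1$. Since $1\notin\mathfrak mA$, the socle $\kappa\sum_gg$ of $\kappa[W]$ does not kill $\beta$ in $A/\mathfrak mA$. Hence $\beta$ generates a free $\kappa[W]$-module there. By dimension and Nakayama's lemma, $A$ is free over $R[W]$ on $\beta$.

Let $r=\sum_gg(\beta)g^{-1}$ be the resolvend, an element of the commutative ring $L[W]$. On the group ring of any finite abelian group of order prime to $m$, let $\gamma_m$ denote the automorphism induced by $g\mapsto g^m$.

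**Proposition 6.** *There is a ring $\Lambda$ with $\mathcal O_L[W]\subset\Lambda\subset L[W]$, stable under all $\gamma_m$, such that $\Lambda\cap M[W]=R[W]$ and $r\in\Lambda^\times$.*

*Proof.* We may assume $w>1$. Put $\eta=\varpi^{-1}$ and $\omega(g)=g\eta-\eta$. For $g\ne1$, the element $\omega(g)$ is a unit. The cocycle $\omega$ therefore reduces to an injective homomorphism $\bar\omega:W\to\kappa$.

By Vandermonde's determinant, $1,\omega,\dots,\omega^{w-1}$ is a basis of the ring $\mathfrak F$ of functions $W\to\mathcal O_L$. Hence
$$\mathfrak B:=\mathcal O_L[\varpi\omega]=\bigoplus_{j=0}^{w-1}\mathcal O_L(\varpi\omega)^j\quad\text{satisfies}\quad\varpi^{w-1}\mathfrak F\subset\mathfrak B\subset\mathfrak F.$$
Define
$$\Lambda=\Bigl\{\sum_g\alpha(g)g:\ \alpha\in\varpi^{1-w}\mathfrak B\Bigr\}.$$
Then $\mathcal O_L[W]\subset\Lambda\subset\varpi^{1-w}\mathcal O_L[W]$. As $v(M^\times)=w\mathbb Z$, it follows that $\Lambda\cap M[W]=R[W]$.

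*Step 1: replacing $\omega$ by an $R$-valued function.* The Eisenstein equation of $\varpi$ gives a monic polynomial $\varphi(Z)=\sum_{j=1}^wb_jZ^j\in R[Z]$ with $\varphi(\eta)\in M$. Thus
$$\varphi(\eta+Z)-\varphi(\eta)=\prod_g(Z-\omega(g))\in\mathcal O_L[Z].$$
For $i\ge1$, the coefficient of $Z^i$ is $\sum_{j\ge i}\binom jib_j\eta^{j-i}$. The nonzero terms have distinct valuations modulo $w$, so each is integral. Therefore $\binom jib_j\in\mathfrak m$ for $1\le i<j$. Consequently $\varphi$ is additive modulo $\mathfrak m$, and
$$\prod_g(Z-\omega(g))=\varphi(Z)+\sum_{i\ge1}\epsilon_iZ^i\qquad\text{with }v(\epsilon_i)\ge i.$$

Substituting $Z=\omega$ shows that $\varphi(\omega)\in\mathfrak B$. Also, the reduction of $\varphi$ has the simple roots $\bar\omega(g)$. So $b_1$ is a unit, and Hensel's lemma gives roots $a(g)\in R$ of $\varphi$ lifting $\bar\omega(g)$.

Now $\varphi(\omega-a)\equiv\varphi(\omega)$ modulo $\mathfrak m\mathfrak F\subset\mathfrak B$, so $\varphi(\omega-a)\in\mathfrak B$. The function $\omega-a$ has values in $\varpi\mathcal O_L$, the polynomial $\varphi$ has a compositional inverse in $R[[Z]]$, and $\mathfrak B$ is closed in $\mathfrak F$. Hence $\omega-a\in\mathfrak B$. By Nakayama's lemma, the $(\varpi a)^j$ with $0\le j<w$ also form a basis of $\mathfrak B$. So
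$$\Lambda=\bigoplus_{j=0}^{w-1}\mathcal O_L\varpi^{1-w+j}\xi_j,\qquad\xi_j=\sum_ga(g)^jg\in R[W].\tag{6}$$
Since $a(g^m)\equiv m\,a(g)\pmod{\mathfrak m}$, the ring $\mathfrak B=\mathcal O_L[\varpi a]$ is stable under precomposition with $g\mapsto g^m$. Thus $\Lambda$ is stable under all $\gamma_m$.

*Step 2: a description by operators.* Identify $L[W]$, as an $L$-vector space, with $\operatorname{End}_M(L)$. We claim that
$$\Lambda=\{\xi:\ v(\xi x)\ge v(x)\text{ for all }x\in L\}.\tag{7}$$
The powers of $1+\varpi\omega$, which is the function $g\mapsto g\eta/\eta$, give a basis of $\mathfrak B$. So $\Lambda$ is spanned by the operators $x\mapsto\varpi^{1-w+j}\operatorname{Tr}(\eta^jx)$ for $0\le j<w$. These lie in the right side of (7), by (5).

Conversely, let $(\eta_j^*)$ be the basis dual to $(\eta^j)_{0\le j<w}$ under the trace. The coefficient of $\eta^j$ in an element of $\varpi^{1-w-j}\mathcal O_L$ has valuation at least $1-w$, so it lies in $R$. Thus $\eta_j^*$ lies in the dual ideal $\varpi^{1-w+j}\mathcal O_L$. Every operator satisfies $\xi x=\sum_j\xi(\eta_j^*)\operatorname{Tr}(\eta^jx)$, and (7) follows.

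*Step 3: conclusion.* Suppose $s\xi_i,s'\xi_j\in\Lambda$ with $s,s'\in L$. Since $\xi_j$ has coefficients in $M$, their product in the commutative ring $L[W]$ is the operator $x\mapsto ss'\xi_i(\xi_jx)$. By (7),
$$v\bigl(ss'\xi_i(\xi_jx)\bigr)\ge v(s')+v(\xi_jx)\ge v(x).$$
Together with (6), this shows that $\Lambda$ is a ring.

The element $\gamma_{-1}r$ is the operator $x\mapsto\operatorname{Tr}(\beta x)$, which lies in $\Lambda$ by (5) and (7). Hence $r\in\Lambda$. Finally, $r\cdot\gamma_{-1}r=\sum_g\operatorname{Tr}(\beta\cdot g\beta)\,g$ is a unit of $R[W]$, because its matrix is the Gram matrix of the self-dual lattice $A$. ∎

## 5. Weakly ramified covers

From now on $Y$ is Dedekind and $f$ is weakly ramified. Let $\pi:\mathcal T\to Y$ be the root stack with index $e_y$ at each closed point $y$. Let $\mathcal N_y$ be its tautological ideals; when $e_y=1$, this means $\mathcal N_y=\pi^*\mathcal O(-y)$.

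The ideals $\mathfrak P_y^{w_y}$ define a finite $G$-invariant morphism $u:X\to\mathcal T$ with $u^*\mathcal N_y=\mathfrak P_y^{w_y}$. Put $\mathcal P=u_*\mathfrak A(0)$. Then
$$f_*\mathfrak A(b)=\pi_*\Bigl(\mathcal P\otimes\prod_y\mathcal N_y^{b_y}\Bigr).\tag{8}$$

### Local description

Fix a point of $X$ over $y$. Let $L/K$ be the extension of completed fields, with decomposition, inertia and wild inertia groups $D\supset I\supset W$. Put $M=L^W$ and $\bar D=D/W$, and use the notation of §4.

The extension $M/K$ is tame of index $e_y$, so $\mathcal T\times_Y\operatorname{Spec}\mathcal O_K=[\operatorname{Spec}R/\bar D]$. The scheme $X\times_{\mathcal T}\operatorname{Spec}R$ is étale over $X_{\mathcal O_K}$, hence normal. It is therefore the normalization of $R$ in $N=M\otimes_EF$. In particular, $u$ is flat.

The group $\bar D\times G$ permutes the field factors $N_s$ of $N$ transitively. The stabilizer of the factor $L$ is the diagonally embedded group $D$. The pullback of $\mathcal P$ to $R$ is thus
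$$\mathcal P_R=\bigoplus_sA_s=\operatorname{Ind}_D^{\bar D\times G}A,$$
where $A_s\subset N_s$ are the translates of $A$. As an $R[G]$-module this is $\operatorname{Ind}_W^GA$, which is free. So $\mathcal P$ and the modules (8) are locally projective.

Write $R*D$ and $R*(\bar D\times G)$ for the skew group rings. By tameness, $R$ contains an element of trace $1$ over $\mathcal O_K$. Averaging with it shows that a module over either ring is projective exactly when it is projective over $R[W]$ or $R[G]$, respectively.

**Proposition 7.**

*(a) We have $\psi^k[\mathcal P]=[\mathcal P]$ in $\mathbf K(\mathcal T)$.*

*(b) We have $[f_*u^*\mathcal P]=[f_*\mathcal O_X]\cdot[\mathcal O_YG]$ in $\mathbf K(Y)$. Here $G$ acts only through $\mathcal P$ and $\mathcal O_YG$.*

If $f$ is tame, then $u$ is a torsor. In that case (a) is Corollary 2, and (b) follows from $u^*\mathcal P\cong\mathcal O_XG$. The rest of this section treats the general case.

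### Comparing lattices

For an $\mathcal O_K$-order $\mathfrak O$, let $K_0T(\mathfrak O)$ be the Grothendieck group of finite length modules of projective dimension at most one. For projective lattices $U,U'$ in the same $K\otimes\mathfrak O$-module, put
$$[U,U']=[U'/U'']-[U/U''],$$
where $U''$ is any projective lattice contained in both. This class is independent of $U''$. It is invariant under isomorphisms of pairs, is additive in direct sums, and satisfies $[U_1,U_2]+[U_2,U_3]=[U_1,U_3]$.

Globally, suppose two locally projective modules on $Y$ or $\mathcal T$ have the same generic fibre. Comparing both with a common locally projective submodule shows that the difference of their classes is the sum of the images of these local classes.

**Lemma 8.** *Let $A$ be a projective $\mathfrak O$-lattice for which $Z=\operatorname{End}_{\mathfrak O}(K\otimes A)$ is commutative. If $U$ is a projective lattice in $(K\otimes A)^m$ and $\alpha\in GL_m(Z)$, then $[U,\alpha U]=[A,(\det\alpha)A]$.*

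*Proof.* By the rules above, $[U,\alpha U]$ is independent of $U$ and is a homomorphism in $\alpha$. After adding summands we may assume $m\ge3$. As $Z$ is artinian, $SL_m(Z)$ is generated by elementary matrices and is perfect. So we may replace $\alpha$ by $\operatorname{diag}(\det\alpha,1,\dots,1)$ and take $U=A^m$. ∎

Let $N'$ be a finite étale $M$-algebra split by $L$. The monomials in the primitive idempotents of $L\otimes_MN'$ form a basis of $L\otimes_M\Phi_\pm(N')$. Let $Q_\pm(N')\subset\Phi_\pm(N')$ be the $R$-lattice of elements all of whose coordinates in this basis lie in $A$.

**Lemma 9.** *The lattices $Q_\pm=Q_\pm(L)$ and $\Phi_\pm A$ are projective over $R*D$, and*
$$[Q_+,\Phi_+A]=[Q_-,\Phi_-A]\quad\text{in }K_0T(R*D).$$
*Here symmetric powers of $A$ are taken over $R$.*

*Proof.* *Step 1: $Q_+\cong Q_-\oplus A$.* Let $\Gamma=D\times_{\bar D}D$ act on the set $W$ by $(g_1,g_2)g=g_1gg_2^{-1}$. The isomorphism
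$$L\otimes_ML\cong L\otimes\mathbb Z\langle W\rangle,\qquad x\otimes x'\mapsto\sum_gx\,g(x')\,\delta_g\tag{9}$$
is $\Gamma$-equivariant, where $\Gamma$ acts on the coefficients through $g_1$. It identifies $Q_\pm$ with $(A\otimes\Phi_\pm\mathbb Z\langle W\rangle)^{W\times1}$.

Since $A\cong R[W]$, this module is isomorphic over $R[1\times W]$ to $R\otimes\Phi_\pm\mathbb Z\langle W\rangle$, which is free. The modules $\Phi_\pm A$ are also free over $R[W]$. This proves projectivity.

Now tensor (3), for $\Gamma$ acting on $W$, with $A$, and take invariants under $W\times1$. This gives $Q_+\cong Q_-\oplus A$ over $R*D$.

*Step 2: $\Phi_+A\cong\Phi_-A\oplus A$.* The ideal of $R*D$ generated by $\mathfrak m$ and the elements $g-1$, for $g\in W$, lies in the radical. The quotient is $\kappa*\bar D$.

The cyclic group $I/W$ acts on $\mathfrak m/\mathfrak m^2$ by a faithful character. Decomposing into eigenspaces and applying Galois descent for $D/I$ shows that every $\kappa*\bar D$-module is a direct sum of modules $\mathfrak m^j/\mathfrak m^{j+1}$ with $0\le j<e_y$. The trace identifies the reduction of $\mathfrak m^jA$ with $\mathfrak m^j/\mathfrak m^{j+1}$.

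By uniqueness of projective covers, every projective $R*D$-lattice $U$ is therefore a direct sum of modules $\mathfrak m^jA$. Moreover, $U$ is determined by the $\kappa[I]$-module $U/\mathfrak mU$.

Choose a complement $C$ to $W$ in $I$. Averaging $\beta$ over $C$ gives a $C$-invariant element of $A$ of trace $1$. So $A/\mathfrak mA$ is the permutation module on $I/C$. By (3), the modules $\Phi_+A$ and $\Phi_-A\oplus A$ have isomorphic reductions over $\kappa[I]$. Hence they are isomorphic over $R*D$.

*Step 3: determinants.* Put $U=Q_+\oplus\Phi_-A$ and $U'=\Phi_+A\oplus Q_-$. We must show that $[U,U']=0$.

By Steps 1 and 2, these are isomorphic lattices in a module isomorphic to $L^m$ for some $m$. Since $L$ is free of rank one over $M[W]$, the ring $Z=\operatorname{End}_{R*D}(L)$ is a subring of $M[W]$. Write $U'=\alpha U$ with $\alpha\in GL_m(Z)$. By Lemma 8, it suffices to show that $\det\alpha\in R[W]^\times$.

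Use (9), with $W$ acting as $1\times W$. For a free $R[W]$-lattice $U_1\subset\Phi_\pm(L)$, let $d(U_1)\in L[W]^\times/\mathcal O_L[W]^\times$ be the determinant of a basis of $U_1$ relative to a basis of $\mathcal O_L\otimes\Phi_\pm\mathbb Z\langle W\rangle$.

The map (9) sends $1\otimes\beta$ to $r\delta_1$. The isomorphism (3) used in Step 1 preserves the reference lattices. Hence $d(Q_+)/d(Q_-)=r$. Also,
$$\frac{d(\Phi_+A)}{d(\Phi_-A)}=\frac{\det_{L[W]}\Phi_+(r)}{\det_{L[W]}\Phi_-(r)}=(\gamma_{k'}r)^k .$$

The last equality holds for any unit $r$ of the group ring of $W$ over any commutative ring (compare [K2, Theorem 2.7]). Indeed, the universal coefficient ring is a localization of a polynomial ring over $\mathbb Z$, so it suffices to check over $\mathbb C$. There $\mathbb C[W]$ is a sum of lines $\mathbb C_\chi$, on which $r$ acts by $\chi(r)$. As a virtual representation of $W\times\langle r\rangle$, its image under $\Phi_+-\Phi_-$ is $\sum_\chi\mathbb C_\chi^{\otimes k}$. So the $\chi^k$-component of the quotient of determinants is $\chi(r)^k=\chi^k(\gamma_{k'}r)^k$, as claimed.

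Thus $\det\alpha\in(\gamma_{k'}r)^kr^{-1}\mathcal O_L[W]^\times$. By Proposition 6, both $\det\alpha$ and its inverse lie in $\Lambda\cap M[W]=R[W]$. ∎

### Proof of Proposition 7

(a) Let $G\times G$ act on the set $G$ by $(g_1,g_2)g=g_1gg_2^{-1}$. Put
$$\mathcal Q_\pm=(\mathcal P\otimes\Phi_\pm\mathbb Z\langle G\rangle)^{G\times1},$$
where the first factor acts diagonally and the second acts only on $\Phi_\pm\mathbb Z\langle G\rangle$. As in Step 1 of Lemma 9, these modules are locally projective, and (3) gives $\mathcal Q_+\cong\mathcal Q_-\oplus\mathcal P$.

The analogue of (9) for $F/E$ identifies the generic fibre of $\mathcal Q_\pm$ with $\Phi_\pm(F)$. It therefore suffices to prove, at each $y$, that
$$[(\mathcal Q_+)_R,\Phi_+\mathcal P_R]=[(\mathcal Q_-)_R,\Phi_-\mathcal P_R]\quad\text{in }K_0T\bigl(R*(\bar D\times G)\bigr).$$

The group $G\times1$ permutes the basis monomials, and it permutes the factors of $N$ transitively. So an invariant element of $N\otimes\Phi_\pm\mathbb Z\langle G\rangle$ has all its coordinates in $\mathcal P_R$ exactly when their projections to $L$ all lie in $A$. This says that $(\mathcal Q_\pm)_R=Q_\pm(N)$.

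Apply Lemma 1 to $N=\bigoplus N_s$ with $\Gamma=\bar D\times G$. Both $Q_\pm(N)$ and $\Phi_\pm\mathcal P_R$ split according to
$$\Phi_\pm(N)=\bigoplus_s\Phi_\pm(N_s)\oplus C_\pm.$$
The isomorphism $C_+\cong C_-$ matches the mixed parts of $\Phi_\pm\mathcal P_R$, by naturality for $A_s\subset N_s$. It also matches the mixed parts of $Q_\pm(N)$, since after base change to $L$ it is a bijection on basis monomials.

The mixed contributions to the two sides are therefore equal. The remaining contributions are induced from the classes $[Q_\pm(L),\Phi_\pm A]$, and these agree by Lemma 9.

(b) Compare $u^*\mathcal P$ with $\mathcal O_X\otimes\mathbb Z\langle G\rangle$ inside $F\otimes_EF\cong F\otimes\mathbb Z\langle G\rangle$. At the chosen point of $X$, their completions are $\mathcal O_L[G]\,r\delta_1$ and $\mathcal O_L[G]\,\delta_1$. This pair is induced from the lattices $r\,\mathcal O_L[W]$ and $\mathcal O_L[W]$, which we regard as $R[W]$-lattices.

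Applying $g\in W$ to the coefficients of $r$ gives $rg$. So multiplication by $r$ has determinant $r^w\prod_{g\in W}g$ over $M[W]$. This lies in $R[W]^\times$ by Proposition 6. By Lemma 8, the pair has class zero in $K_0T(R[W])$.

Restrict scalars to $\mathcal O_K$, induce to $G$, and sum over the closed points of $X$. This proves (b). ∎

## 6. Proofs of Theorems A and B

Let $\mathcal M_{y,j}$ be the modules attached to $\mathcal P$ at $y$ in §3. They are projective $\kappa(y)[G]$-modules, and up to isomorphism they depend only on $j$ modulo $e_y$. Define an additive map
$$T:\ \mathcal R=\bigoplus_y\mathbb Z[\tau_y]/(\tau_y^{e_y}-1)\longrightarrow\mathrm{Cl}(\mathcal O_YG),\qquad\tau_y^j\mapsto\iota_{y*}[\mathcal M_{y,j}].$$
The automorphism $\gamma_k$ acts on $\mathcal R$ by $\tau_y^j\mapsto\tau_y^{jk}$. Put
$$\nu_y=\sum_{j=0}^{e_y-1}\tau_y^j,\qquad s(b)=\sum_y\ \sum_{j=b_y}^{b_y+e_y-1}\frac j{e_y}\,\tau_y^j\in\mathcal R\otimes\mathbb Q,$$
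and write $s_0=s(0)$ and $c_0=c(0)$.

Increasing $b_y$ by one adds $\tau_y^{b_y}$ to $s(b)$. By (8), it subtracts $T(\tau_y^{b_y})$ from $c(b)$. Also $T(\nu_y)=[y]\cdot[\pi_*\mathcal P]$, which equals $[y]\cdot[\mathcal O_YG]$ by Lemma 4. Thus
$$c(b)=c_0-T(s(b)-s_0),\qquad T(\nu_y)=\operatorname{Ind}_1^G[y].\tag{10}$$

We need three further relations.

First, apply $f_*u^*$ to (4) with $\mathcal V=\mathcal P$. The $\kappa(y)$-algebra $\mathcal O_X/\mathfrak P_y^{w_y}$ has dimension $n/e_y$. So each term $i_*[\rho^*\mathcal M_{y,j}\otimes\mathcal N_y^{-l}]$ contributes $(n/e_y)T(\tau_y^j)$. Proposition 7(b) then gives $[f_*\mathcal O_X]\cdot c_0=-T(ns_0)$. By Lemma 4,
$$nc_0=-T(ns_0).\tag{11}$$

Second, restrict Proposition 7(a) to the divisor of $\mathcal N_y$. This gives
$$\sum_j\mathcal N_y^{-jk}\rho^*\psi^k[\mathcal M_{y,j}]=\sum_j\mathcal N_y^{-j}\rho^*[\mathcal M_{y,j}].$$
Comparing degrees shows that $\psi^k[\mathcal M_{y,j}]=[\mathcal M_{y,jk}]$. By Lemma 3(b),
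$$\sigma^k\circ T=T\circ\gamma_k.\tag{12}$$

Third, Propositions 5 and 7(a), together with (2) and $\psi^k[\mathcal O_YG]=[\mathcal O_YG]$, give
$$\psi^kc_0=c_0-\sum_y\ \sum_{j\in\mathrm{Gap}(e_y,k)}T(\tau_y^j).$$
For $0\le j<e$, exactly $\lfloor kj/e\rfloor$ gaps are congruent to $kj$ modulo $e$. This number is the coefficient of $\tau^{kj}$ in $k\gamma_ks_0-s_0$. By Lemma 4,
$$k\sigma^kc_0=c_0-T(k\gamma_ks_0-s_0).\tag{13}$$

**Proof of Theorem B.** Since $kk'\equiv1\pmod{e_y}$ for all $y$, the element $\gamma_ks_0-k's_0$ lies in $\mathcal R$. Put
$$\varepsilon=\sigma^kc_0-k'c_0+T(\gamma_ks_0-k's_0).$$
By (11) and (12), $n\varepsilon=0$. By (13) and (11),
$$k\varepsilon=(1-kk')c_0+T\bigl((1-kk')s_0\bigr)=0.$$
As $k$ and $n$ are coprime, $\varepsilon=0$. Using (10) and (12), we obtain
$$\sigma^kc(b)-\sum_{i=0}^{k'-1}c(b^{(i)})=T\Bigl(\sum_{i=0}^{k'-1}s(b^{(i)})-\gamma_ks(b)\Bigr).\tag{14}$$

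We compute the $y$-component of the argument of $T$, dropping the index $y$. We have $s(b)=\tau^bs(0)+(b/e)\nu$ and $s(1)-s(0)=1$. So in $\mathbb Q[\tau]/(\nu)$, where $\tau-1$ and $\tau^k-1$ are invertible, $s(b)=\tau^b/(\tau-1)$. Since $b^{(i)}\equiv kb+ik\pmod e$, in this ring
$$\sum_{i=0}^{k'-1}s(b^{(i)})=\frac{\tau^{kb}(\tau^{kk'}-1)}{(\tau^k-1)(\tau-1)}=\frac{\tau^{kb}}{\tau^k-1}=\gamma_ks(b).$$

The $y$-component is therefore a multiple of $\nu$. The coefficient of $\tau^0$ in $s(b)$ is $\lceil b/e\rceil$, so this multiple is $m_y\nu$. Theorem B now follows from (14) and (10). ∎

**Proof of Theorem A.** By Galois descent, the generic fibre of a $G$-bundle has a $G$-invariant basis. Intersecting the bundle with the associated flag gives a filtration whose quotients are $G$-stable fractional ideals. In the tame case all $w_y$ equal $1$, so these ideals are exactly the $\mathfrak A(b)$.

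Both sides of the formula are additive in $x$, so we may take $x=[\mathfrak A(b)]$. Since $\mathcal D=\prod_y\mathfrak P_y^{e_y-1}$, we have $\Theta\,\psi^kx=\sum_i[\mathfrak A(b^{(i)})]$. Finally, $c(b)^G=-\sum_y\lceil b_y/e_y\rceil[y]$. The required identity is therefore Theorem B. ∎
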